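\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Confined fermions in magnetic fields]{A short proof of the semi-classical limit for confined fermions in homogeneous magnetic fields}
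\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournais and Madsen proved that $N$ trapped fermions with a mean-field interaction, placed in a homogeneous magnetic field, are described for large $N$ by a Thomas--Fermi type theory. We give a short proof of their theorems on the energy and on the $k$-particle densities, under the same hypotheses. The proof conditions the wave function on the positions and spins of about $\sqrt N$ particles, which reduces the problem to one-body estimates. It takes place in position space and treats weak, intermediate and strong fields together.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The system studied here consists of $N$ fermions of spin $\frac12$ in $\R^3$. They are held in a trap $V$, coupled by a pair potential $w$, and subject to the constant magnetic field $be_3$, with vector potential $bA(x)=\frac b2\,e_3\times x$. Fournais and Madsen \cite{FM} found the limits of the ground state energy and of the approximate ground states as $N\to\infty$, for all field strengths in the semi-classical regime. Our purpose is to give a simpler proof of their two main theorems.

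\subsection{The quantum mechanical model}
Let $X=\R^3\times\{\pm1\}$, with points $z=(x,s)$ and with the product $\mathrm dz$ of Lebesgue and counting measure. A function on $\R^3$ is also regarded as a spin-independent function on $X$, and convolutions act on the variable $x$. The kinetic energy is the Pauli operator
\[
T=\big(\bm\sigma\cdot(-i\hbar\nabla+bA)\big)^2=(-i\hbar\nabla+bA)^2+\hbar b\,s
\]
on $L^2(X)$. The Hamiltonian is
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N\big(T_j+V(x_j)\big)+\frac1N\sum_{j<k}w(x_j-x_k)
\qquad\text{on }\textstyle\bigwedge^NL^2(X),
\end{equation}
defined as a quadratic form, and $E_N$ is the bottom of its spectrum.

The following hypotheses, which are those of \cite{FM}, are in force throughout. The potentials are real and satisfy
\begin{equation}\label{eq:pot}
V\in L^{5/2}_{\rm loc}(\R^3),\qquad \lim_{|x|\to\infty}V(x)=\infty,\qquad
w\in L^{5/2}(\R^3)+L^\infty_\eps(\R^3)\ \text{ even}.
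\end{equation}
The last condition means that $w$ is the sum of an $L^{5/2}$ function and a bounded function whose supremum norm can be taken arbitrarily small. The parameters are
\begin{equation}\label{eq:scaling}
\hbar=N^{-1/3}(1+\beta_N)^{1/5},\qquad b=N^{1/3}\beta_N(1+\beta_N)^{-3/5},
\end{equation}
where $\beta_N>0$ and
\begin{equation}\label{eq:regime}
\beta_N\to\beta\in[0,\infty],\qquad N^{-1/3}\beta_N^{1/5}\to0 .
\end{equation}
In particular $\hbar\to0$. With $k_\beta=\beta(1+\beta)^{-2/5}$ we have $\hbar b=k_{\beta_N}$ and $b/\hbar^2=N\beta_N/(1+\beta_N)$.

For Coulomb systems, the Thomas--Fermi limit is due to Lieb and Simon \cite{LS}, and its magnetic version to Yngvason \cite{Y} and to Lieb, Solovej and Yngvason \cite{LSY}. Fournais, Lewin and Solovej \cite{FLS} treated general interactions in weak fields, obtaining the convergence of states from a de Finetti theorem in phase space. The proof in \cite{FM} extends that method to a phase space built on the Landau levels, and needs a second construction when $\beta=0$. Its upper bound rests on Weyl asymptotics in a box. Related phase space methods appear in \cite{GR,P,G}. Gottschling and Nam \cite{GN} gave a proof in position space, without magnetic field, for a class of repulsive interactions of positive type.

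Our argument is as follows. The kinetic energy of a fermionic state is bounded below, up to small errors, by the Thomas--Fermi kinetic energy of its one-particle density. For general $w$ this bound is too weak, because an approximate ground state can be a superposition of states with different densities. We therefore first fix the positions and spins of $m\approx\sqrt N$ particles. The other particles are still in a fermionic state, so the one-body bound applies to their conditional density. A variance computation shows that the $k$-particle marginals of the original state are close to the averaged tensor powers of this random density. The energy per particle is then asymptotically at least an average of Thomas--Fermi energies, and both theorems follow.

Several ingredients are borrowed. Splitting the particles into two groups and freezing one of them is an idea of L\'evy-Leblond \cite{LL}, used by Lieb and Yau \cite{LY} and in the proof of energy convergence in \cite{FLS}. Conditional one-body density matrices also occur in the theory of the dilute Fermi gas \cite{LSS}. That conditioning on a few variables makes the others nearly independent is the principle behind \cite{RT,BH}, and Lemma~\ref{lem:factor} is a variant of the finite de Finetti theorem of Diaconis and Freedman \cite{DF}. Their theorem produces empirical measures, for which the Pauli principle has to be recovered by a further argument, as in \cite{GR,G}. Conditional densities obey it from the start. Our one-body estimates are a condensed form of the coherent state method of \cite{L81b,Y,LSY}, together with Rumin's proof of the Lieb--Thirring inequality \cite{R}. The upper bound uses Lieb's variational principle \cite{L81a}, as do \cite{P,G}.

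\subsection{Magnetic Thomas--Fermi theories}
For $0<\beta<\infty$ and $\nu\ge0$, the scaled pressure of the free Landau gas with spin $s$ is
\begin{equation}\label{eq:p}
p_\beta(\nu,s)=\frac1{3\pi^2}\,\frac{\beta}{1+\beta}\sum_{j=0}^\infty\big(\nu-k_\beta(2j+1+s)\big)_+^{3/2}.
\end{equation}
At the two endpoints we set
\[
p_0(\nu,s)=\frac{\nu^{5/2}}{15\pi^2},\qquad p_\infty(\nu,-1)=\frac{\nu^{3/2}}{3\pi^2},\qquad p_\infty(\nu,1)=0 .
\]
All these functions are convex and $C^1$ in $\nu$, and a prime denotes the $\nu$-derivative. The kinetic energy density is
\begin{equation}\label{eq:tau}
\tau_\beta(t,s)=\sup_{\nu\ge0}\big(t\nu-p_\beta(\nu,s)\big),\qquad t\ge0 .
\end{equation}
As a function of $t$ it is non-negative, non-decreasing and lower semi-continuous, and it vanishes at $0$. It is finite, except that $\tau_\infty(t,1)=\infty$ for $t>0$.

\begin{de}
Let $\cD$ be the set of probability densities on $X$ that belong to $L^{5/3}(X)$. For $\beta\in[0,\infty]$ and $\rho\in\cD$, put
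\[
\cE_\beta(\rho)=\cK_\beta(\rho)+\int_XV\rho+\frac12D_w(\rho),
\]
where
\[
\cK_\beta(\rho)=\int_X\tau_\beta(\rho(z),s)\dd z,\qquad
D_w(\rho)=\iint_{X^2}w(x-x')\rho(z)\rho(z')\dd z\dd z'.
\]
We write $e_\beta=\inf_\cD\cE_\beta$, and $\cM_\beta$ for the set of minimizers.
\end{de}

Let $\|f\|_*$ be the infimum of $\|f_1\|_{5/2}+\|f_2\|_\infty$ over all decompositions $f=f_1+f_2$ on $X$. This norm is translation invariant, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int_X|f|\rho\le\|f\|_*\big(1+\|\rho\|_{5/3}\big),\qquad
D_{|w|}(\rho)\le\|w\|_*\big(1+\|\rho\|_{5/3}\big)\qquad(\rho\in\cD).
\end{equation}
The negative part $V_-$ lies in $L^{5/2}$. Hence $\cE_\beta$ is well defined, with values in $(-\infty,\infty]$, and $e_\beta<\infty$.

\subsubsection*{Summing over the spin}
For $0<\beta<\infty$, $\cE_\beta$ is the spin-dependent magnetic Thomas--Fermi functional of \cite{FM}. The spin-summed functionals act on densities on $\R^3$. They are obtained by replacing $\tau_\beta$ with
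\[
\bar\tau_\beta(t)=\sup_{\nu\ge0}\big(t\nu-p_\beta(\nu,1)-p_\beta(\nu,-1)\big).
\]
In particular $\bar\tau_0(t)=\frac35(3\pi^2)^{2/3}t^{5/3}$ and $\bar\tau_\infty(t)=\frac{4\pi^4}3t^3$. These are the ordinary ($\beta=0$), magnetic ($0<\beta<\infty$) and strong ($\beta=\infty$) Thomas--Fermi functionals, with ground state energies $E^{\rm TF}$, $E^{\rm MTF}(\beta)$ and $E^{\rm STF}$.

By definition,
\[
\tau_\beta(t_1,1)+\tau_\beta(t_{-1},-1)\ge\bar\tau_\beta(t_1+t_{-1}),
\]
with equality if $t_s=p_\beta'(\nu,s)$ for a common $\nu$. Every $t\ge0$ splits in this way, since $\sum_sp_\beta'(\cdot,s)$ is an increasing bijection of $[0,\infty)$. Therefore $e_\beta$ equals the spin-summed ground state energy, and for $\rho\in\cM_\beta$ the density $\bar\rho=\rho(\cdot,1)+\rho(\cdot,-1)$ is a spin-summed minimizer. Moreover,
\begin{equation}\label{eq:spin}
\rho(x,\pm1)=\tfrac12\bar\rho(x)\quad\text{for }\rho\in\cM_0,\qquad
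\rho(x,1)=0\quad\text{for }\rho\in\cM_\infty,
\end{equation}
by the strict convexity of $\tau_0$ in the first case and the finiteness of $\cK_\infty(\rho)$ in the second.

\subsection{Main results}
The two theorems below are Theorems 1.1 and 1.2 in the order of presentation of \cite{FM}.

\begin{theo}[Convergence of energy]\label{thm:energy}
Under the hypotheses \eqref{eq:pot}--\eqref{eq:regime},
\[
\lim_{N\to\infty}\frac{E_N}N=e_\beta=
\begin{cases}
E^{\rm TF},&\beta=0,\\
E^{\rm MTF}(\beta),&0<\beta<\infty,\\
E^{\rm STF},&\beta=\infty.
\end{cases}
\]
\end{theo}

The $k$-particle density of $\Psi\in\bigwedge^NL^2(X)$ is
\[
\rho^{(k)}_\Psi(z_1,\dots,z_k)=\binom Nk\int_{X^{N-k}}|\Psi(z_1,\dots,z_N)|^2\dd z_{k+1}\cdots\mathrm dz_N .
\]

\begin{theo}[Convergence of states]\label{thm:states}
Assume \eqref{eq:pot}--\eqref{eq:regime}, and let $\Psi_N\in\bigwedge^NL^2(X)$ be normalized, with $\langle\Psi_N,H_N\Psi_N\rangle=E_N+o(N)$. There are a subsequence and a Borel probability measure $\mathscr P$ on $\cM_\beta$ such that, along this subsequence,
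\begin{equation}\label{eq:states}
\frac{k!}{N^k}\int_{X^k}\varphi\,\rho^{(k)}_{\Psi_N}\longrightarrow
\int_{\cM_\beta}\Big(\int_{X^k}\varphi\,\rho^{\otimes k}\Big)\dd\mathscr P(\rho)
\end{equation}
for every $k\ge1$ and every bounded continuous $\varphi$ on $X^k$. For $k=1$, this holds for every $\varphi\in L^{5/2}(X)+L^\infty(X)$.
\end{theo}

For $\beta=0$ and $\beta=\infty$, the statement in \cite{FM} uses a measure on the minimizers of the ordinary and of the strong Thomas--Fermi functional. It is obtained from \eqref{eq:states} by inserting \eqref{eq:spin} and pushing $\mathscr P$ forward under $\rho\mapsto\bar\rho$. The auxiliary results of \cite{FM} on phase space measures are neither used nor reproved here.

\begin{rem}\label{rem:borel}
Probability measures are said to converge \emph{narrowly} if their integrals against bounded continuous functions converge. On $\cD$, the narrow topology and the norms of $L^1$ and of $L^1\cap L^{5/3}$ generate the same Borel sets. Indeed, both norm topologies are separable and finer than the narrow one, and their closed balls are narrowly closed. The functional $\cE_\beta$ is lower semi-continuous in $L^1\cap L^{5/3}$, so $\cE_\beta$ and $\cM_\beta$ are Borel.
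\end{rem}

\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the one-body estimates and Section~\ref{sec:upper} the upper bound. The conditional densities are introduced in Section~\ref{sec:cond}. In Section~\ref{sec:lower} we prove the lower bound and deduce both theorems. Apart from textbook facts (the Landau levels, the IMS formula, the Pauli principle, and the theorems of Prokhorov and Skorokhod), the only result quoted without proof is Lieb's variational principle.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary observations}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $p_N$, $\tau_N$ and $\cK_N$ stand for $p_{\beta_N}$, $\tau_{\beta_N}$ and $\cK_{\beta_N}$. Constants $C$ do not depend on $N$.

\subsection{The free Landau gas}
A non-negative operator $B$ on $L^2(X)$ has \emph{density} $\rho_B$ if $\Tr(hBh)=\int h^2\rho_B$ for all bounded real functions $h$ of compact support. Note that $B\le B'$ implies $\rho_B\le\rho_{B'}$. By a \emph{density matrix} we mean a trace class operator $\gamma$ with $0\le\gamma\le1$ and $\Tr(T\gamma)<\infty$, where the trace is taken in the sense of forms.

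On the subspace of spin $s$, the operator $T$ decomposes into the Landau bands $\xi^2+\hbar b(2j+1+s)$, with $\xi\in\R$ and $j\ge0$. Each Landau projection in the plane has the constant density $b/(2\pi\hbar)$. Thus, for bounded $f\ge0$ of compact support, $f(T)$ has density
\[
\frac b{(2\pi\hbar)^2}\sum_{j=0}^\infty\int_\R f\big(\xi^2+\hbar b(2j+1+s)\big)\dd\xi .
\]
Writing $\Pi_\nu=\one(T\le\nu)$ and using \eqref{eq:scaling}, we obtain
\begin{equation}\label{eq:landau}
\rho_{\Pi_\nu}(x,s)=Np_N'(\nu,s),\qquad \rho_{(\nu-T)_+}(x,s)=Np_N(\nu,s).
\end{equation}

The distinction between the three regimes enters the proof only through the next lemma.

\begin{lem}\label{lem:pressure}
Let $\nu,t\ge0$ and $s=\pm1$. Then:
\begin{enumerate}
\item $p_N'(\nu,s)\le1+\nu^{3/2}$;
\item $p_N(\nu,s)\to p_\beta(\nu,s)$, and $\tau_N(t,s)\to\tau_\beta(t,s)$ whenever the latter is finite;
\item $\tau_\beta(ct,s)\le c^3\tau_\beta(t,s)$ for $c\ge1$.
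\end{enumerate}
\end{lem}

\begin{proof}
(1) The sum defining $p_N'$ has at most $1+\nu/(2k_{\beta_N})$ non-zero terms, and $\beta_N/(1+\beta_N)\le\min(1,k_{\beta_N})$. Hence $2\pi^2p_N'\le\nu^{1/2}+\frac12\nu^{3/2}$.

(2) The convergence of $p_N$ is clear if $0<\beta<\infty$. If $\beta=0$, it is the convergence of a Riemann sum of mesh $2k_{\beta_N}$. If $\beta=\infty$, only the term with $j=0$ and $s=-1$ survives. By (1), the convergence is locally uniform in $\nu$.

Now let $t>0$ and $\tau_\beta(t,s)<\infty$. Then $p_\beta(\cdot,s)$ is superlinear, so $p_\beta(\nu_0,s)>t\nu_0$ for some $\nu_0>0$. The same holds for $p_N$ when $N$ is large. By convexity, the suprema defining $\tau_N(t,s)$ and $\tau_\beta(t,s)$ can then be restricted to $[0,\nu_0]$, where the convergence is uniform.

(3) The explicit formulas give $p_\beta(c^2\nu,s)\ge c^3p_\beta(\nu,s)$. Substitute $c^2\nu$ for $\nu$ in \eqref{eq:tau}.
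\end{proof}

\subsection{Lieb--Thirring and semi-classical bounds}
The following is a form of the magnetic Lieb--Thirring inequality of \cite{LSY}. We prove it by Rumin's method \cite{R}.

\begin{lem}\label{lem:LT}
Every density matrix $\gamma$ satisfies
\[
\int_X\Big(\frac{\rho_\gamma}N\Big)^{5/3}\le\frac CN\Tr\big((T+1)\gamma\big).
\]
\end{lem}

\begin{proof}
Put $\rho=\rho_\gamma/N$ and $Q_\nu=1-\Pi_\nu$. Apply $|u|^2\le2|Q_\nu u|^2+2|\Pi_\nu u|^2$ to the eigenfunctions of $\gamma$. Since $\Pi_\nu\gamma\Pi_\nu\le\Pi_\nu$, formula \eqref{eq:landau} and Lemma~\ref{lem:pressure}(1) give
\[
\rho_\gamma\le2\rho_{Q_\nu\gamma Q_\nu}+2N(1+\nu^{3/2}).
\]
As $T=\int_0^\infty Q_\nu\dd\nu$, it follows that
\[
\frac1N\Tr(T\gamma)\ge\int_0^\infty\!\!\int_X\Big(\frac\rho2-1-\nu^{3/2}\Big)_+\dd z\dd\nu
=\frac35\int_X\Big(\frac\rho2-1\Big)_+^{5/3}.
\]
Finally, $\rho^{5/3}\le C(\rho/2-1)_+^{5/3}+C\rho$.
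\end{proof}

Fix a real even function $g\in C_c^\infty(\R^3)$ with $\int_{\R^3}g^2=1$, and put $I_g=\int_{\R^3}|\nabla g|^2$. For $z=(x,s)$, let $g_z$ be multiplication by $(y,s')\mapsto g(y-x)\delta_{ss'}$. Then $\int_Xg_z^2\dd z=1$. For $\psi$ in the domain of $T$, the IMS formula reads
\begin{equation}\label{eq:IMS}
\langle g_z\psi,Tg_z\psi\rangle=\operatorname{Re}\langle g_z\psi,g_zT\psi\rangle+\hbar^2\|\psi\nabla g_z\|_2^2 .
\end{equation}
Integration over $z$ yields
\begin{equation}\label{eq:IMS2}
\int_X\langle g_z\psi,Tg_z\psi\rangle\dd z=\langle\psi,T\psi\rangle+\hbar^2I_g\|\psi\|_2^2 ,
\end{equation}
and this identity extends by density to the form domain of $T$.

\begin{lem}\label{lem:lower}
Every density matrix $\gamma$ with $\Tr\gamma\le N$ satisfies
\[
\frac1N\Tr(T\gamma)\ge\cK_N\Big(\frac{\rho_\gamma}N*g^2\Big)-\hbar^2I_g .
\]
\end{lem}

\begin{proof}
Let $z=(x,s)$ and $\nu\ge0$. From $T-\nu\ge-(\nu-T)_+$, $0\le\gamma\le1$ and \eqref{eq:landau},
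\[
\Tr\big((T-\nu)g_z\gamma g_z\big)\ge-\Tr\big(g_z(\nu-T)_+g_z\big)=-Np_N(\nu,s).
\]
Since $\Tr(g_z\gamma g_z)=(\rho_\gamma*g^2)(z)$, optimizing over $\nu$ gives
\[
\frac1N\Tr(Tg_z\gamma g_z)\ge\tau_N\Big(\frac{(\rho_\gamma*g^2)(z)}N,s\Big).
\]
Integrate over $z$ and apply \eqref{eq:IMS2} to the eigenfunctions of $\gamma$.
\end{proof}

Below, $g^2\to\delta$ means that $g$ is replaced by $\ell^{3/2}g(\ell\,\cdot)$ and that the integer $\ell$ tends to infinity. This limit is always taken after $N\to\infty$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper energy bound}\label{sec:upper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section establishes one half of Theorem~\ref{thm:energy}.

\begin{prop}\label{prop:upper}
We have $\limsup_{N\to\infty}E_N/N\le e_\beta$.
\end{prop}

We use Lieb's variational principle \cite{L81a} in the following form. If $v\ge0$ is a pair potential and $\gamma$ is a density matrix with $\Tr\gamma=N$ and $V\rho_\gamma\in L^1$, then
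\begin{equation}\label{eq:lieb}
\inf\operatorname{spec}\Big(\sum_{j=1}^N\big(T_j+V(x_j)\big)+\sum_{j<k}v(x_j-x_k)\Big)
\le\Tr(T\gamma)+\int_XV\rho_\gamma+\frac12D_v(\rho_\gamma)
\end{equation}
on $\bigwedge^NL^2(X)$. The exchange term, which is non-positive, has been dropped from the right side. It remains to choose $\gamma$.

\begin{lem}[Trial state]\label{lem:trial}
Let $\rho\in\cD$ be bounded and compactly supported. There is a density matrix $\gamma$ with
\[
\rho_\gamma=N\rho*g^2,\qquad\frac1N\Tr(T\gamma)=\cK_N(\rho)+\hbar^2I_g .
\]
\end{lem}

\begin{proof}
For $z=(x,s)$, let $\nu(z)$ be the least $\nu\ge0$ with $p_N'(\nu,s)=\rho(z)$. Define
\[
\gamma=\int_Xg_z\Pi_{\nu(z)}g_z\dd z .
\]
Then $0\le\gamma\le\int g_z^2\dd z=1$. By \eqref{eq:landau}, the integrand has density $N\rho(z)g_z^2$, so $\rho_\gamma=N\rho*g^2$.

Fix $z$, write $\nu=\nu(z)$, and sum \eqref{eq:IMS} over an orthonormal basis of the range of $\Pi_\nu$. Using $T\Pi_\nu=\nu\Pi_\nu-(\nu-T)_+$ and \eqref{eq:landau}, we find
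\begin{align*}
\Tr(Tg_z\Pi_\nu g_z)&=\Tr(g_zT\Pi_\nu g_z)+N\hbar^2I_g\,\rho(z)\\
&=N\big(\nu\rho(z)-p_N(\nu,s)\big)+N\hbar^2I_g\,\rho(z).
\end{align*}
The first term is $N\tau_N(\rho(z),s)$, because the supremum in \eqref{eq:tau} is attained at $\nu(z)$. Integration over $z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\rho\in\cD$ have finite energy $\cE_\beta(\rho)$. Suppose first that $\rho$ is bounded and compactly supported. For $M>0$, put $w_M=\max(w,-M)\ge w$. Apply \eqref{eq:lieb} with $v=(w_M+M)/N$ and with $\gamma$ from Lemma~\ref{lem:trial}. The constant $M$ adds $M(N-1)/2$ to the left side and $MN/2$ to the right side. Hence
\[
\frac{E_N}N\le\cK_N(\rho)+\hbar^2I_g+\int_XV\,(\rho*g^2)+\frac12D_{w_M}(\rho*g^2)+\frac M{2N}.
\]
On the support of $\rho$ we have $\tau_N(\rho(z),s)\le\tau_N(\|\rho(\cdot,s)\|_\infty,s)$, which is bounded in $N$ by Lemma~\ref{lem:pressure}(2). (If $\beta=\infty$, then $\rho(\cdot,1)=0$.) The same lemma and dominated convergence give $\cK_N(\rho)\to\cK_\beta(\rho)$.

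We now let $N\to\infty$, then $M\to\infty$, then $g^2\to\delta$. In the last limit, $\rho*g^2\to\rho$ in $L^1\cap L^{5/3}$ with supports in a fixed compact set, so both potential terms converge by H\"older's inequality. The result is
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\frac{E_N}N\le\cE_\beta(\rho).
\end{equation}

For general $\rho$ of finite energy, apply \eqref{eq:upper} to $\rho_R=c_R\,\rho\,\one(|x|\le R,\ \rho\le R)$, where $c_R\ge1$ normalizes the mass. As $R\to\infty$, we have $c_R\to1$, and the potential terms converge by dominated convergence. Also $\cK_\beta(\rho_R)\le c_R^3\cK_\beta(\rho)$ by Lemma~\ref{lem:pressure}(3). Thus \eqref{eq:upper} holds for $\rho$ as well.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conditional densities}\label{sec:cond}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Conditioning on a few particles}
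Let $N\ge4$, and let $\Psi$ be a normalized function in the form domain of $H_N$. We regard $z_1,\dots,z_N$ as random variables with joint density $|\Psi|^2$, and write $\EE$ for expectation. Their law is invariant under permutations. Put
\[
m=\lfloor\sqrt N\rfloor,\qquad n=N-m\ge N/2,\qquad Y=(z_{n+1},\dots,z_N).
\]
By Fubini's theorem, the function
\[
\Psi_Y=\frac{\Psi(\cdot,Y)}{\|\Psi(\cdot,Y)\|_{L^2(X^n)}}
\]
is almost surely a normalized antisymmetric $n$-particle function of finite kinetic energy. Let $\gamma_Y$ be its one-particle density matrix, with trace $n$. The Pauli principle \cite[Theorem 3.2]{LSei} says that $0\le\gamma_Y\le1$. Define
\[
\rho_Y=\frac{\rho_{\gamma_Y}}n,\qquad t_Y=\frac1n\Tr(T\gamma_Y).
\]
Then $\rho_Y$ is the conditional density of each of $z_1,\dots,z_n$ given $Y$, and $\EE\,t_Y=\langle\Psi,T_1\Psi\rangle$. By symmetry,
\begin{equation}\label{eq:energy}
\frac1N\langle\Psi,H_N\Psi\rangle=\EE\,t_Y+\EE\,V(x_1)+\frac{N-1}{2N}\,\EE\,w(x_1-x_2).
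\end{equation}

Lemmas~\ref{lem:LT} and~\ref{lem:lower}, applied to $\gamma_Y$, give
\begin{align}
\|\rho_Y\|_{5/3}^{5/3}&\le C(1+t_Y),\label{eq:condLT}\\
t_Y&\ge\cK_N\Big(\frac nN\,\rho_Y*g^2\Big)-\hbar^2I_g .\label{eq:condkin}
\end{align}
The conditional density also controls singular pair potentials. Since $x_N$ is determined by $Y$, symmetry and \eqref{eq:holder} give, for any function $f$ on $\R^3$,
\begin{equation}\label{eq:pair}
\EE|f(x_1-x_2)|=\EE\int_X|f(x-x_N)|\rho_Y(z)\dd z\le\|f\|_*\big(1+\EE\|\rho_Y\|_{5/3}\big).
\end{equation}

\begin{lem}[A priori bound]\label{lem:apriori}
With a constant $C$ independent of $\Psi$,
\[
\frac1N\langle\Psi,H_N\Psi\rangle\ge\EE\Big[\frac{t_Y}2+\int_XV_+\rho_Y\Big]-C .
\]
\end{lem}

\begin{proof}
By \eqref{eq:holder} and \eqref{eq:pair}, the contributions of $V_-$ and $w$ to \eqref{eq:energy} are at most $C(1+\EE\|\rho_Y\|_{5/3})$ in absolute value. By \eqref{eq:condLT} and Young's inequality, this is at most $\frac12\EE\,t_Y+C$.
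\end{proof}

\begin{lem}[Factorization]\label{lem:factor}
For $k\le m$ and measurable $\varphi_1,\dots,\varphi_k\colon X\to[-1,1]$,
\[
\bigg|\,\EE\prod_{i=1}^k\varphi_i(z_i)-\EE\prod_{i=1}^k\int_X\varphi_i\rho_Y\bigg|\le\frac{2k}{\sqrt m}+\frac{k^2}m .
\]
\end{lem}

\begin{proof}
For $\varphi\colon X\to[-1,1]$, consider the averages over the two groups of particles,
\[
S(\varphi)=\frac1m\sum_{j>n}\varphi(z_j),\qquad S'(\varphi)=\frac1n\sum_{j\le n}\varphi(z_j).
\]
The coefficients in $S'(\varphi)-S(\varphi)$ sum to zero. Expanding the square and using permutation invariance, we get
\[
\EE\big(S'(\varphi)-S(\varphi)\big)^2=\Big(\frac1n+\frac1m\Big)\big(\EE\,\varphi(z_1)^2-\EE\,\varphi(z_1)\varphi(z_2)\big)\le\frac4m .
\]
The conditional expectation of $S'(\varphi)-S(\varphi)$ given $Y$ is $\int\varphi\rho_Y-S(\varphi)$. Therefore
\[
\EE\Big|\int_X\varphi\rho_Y-S(\varphi)\Big|\le\frac2{\sqrt m}.
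\]
Replacing the factors $\int\varphi_i\rho_Y$ by $S(\varphi_i)$, one at a time, thus costs at most $2k/\sqrt m$.

Next, $\EE\prod_iS(\varphi_i)$ is the average of $\EE\prod_i\varphi_i(z_{j_i})$ over $(j_1,\dots,j_k)\in\{n+1,\dots,N\}^k$. Each term with distinct indices equals $\EE\prod_i\varphi_i(z_i)$. The remaining terms differ from this value by at most $2$, and their proportion is at most $k^2/(2m)$.
\end{proof}

\subsection{The limiting density}
We apply the construction to a sequence $\Psi_N$, keeping the dependence of $z_j$, $\rho_Y$ and $t_Y$ on $N$ implicit. Two standard theorems will be used \cite[Theorems 5.1 and 6.7]{B}. By Prokhorov's theorem, a tight family of probability measures on a Polish space is narrowly precompact. By Skorokhod's theorem, a narrowly convergent sequence of such measures is the sequence of laws of almost surely convergent random variables.

\begin{prop}\label{prop:limit}
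Let $\Psi_N$ be normalized, with $\langle\Psi_N,H_N\Psi_N\rangle\le CN$ for an infinite set of $N$. Along a subsequence, there are random elements $\rho_N$ and $\rho$ of $\cD$, defined on a common probability space, with the following properties.
\begin{enumerate}
\item $\rho_N$ has the same law as $\rho_Y$, and $\rho_N\to\rho$ narrowly almost surely.
\item $\EE\|\rho_N\|_{5/3}\le C$ and $\EE\|\rho\|_{5/3}\le C$.
\item $\EE\,\varphi(z_1,\dots,z_k)\to\EE\int_{X^k}\varphi\,\rho^{\otimes k}$ for all $k$ and all bounded continuous $\varphi$. For $k=1$, this holds for all $\varphi\in L^{5/2}+L^\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:apriori} and \eqref{eq:condLT},
\[
\EE\int_XV_+\rho_Y+\EE\|\rho_Y\|_{5/3}\le C .
\]
The Borel probability measures on $X$, with the narrow topology, form a Polish space. Since $V$ is confining, the densities $\mu$ with $\int V_+\mu\le L$ form a tight, hence precompact, subset of this space. By Markov's inequality, $\rho_Y$ lies in this subset with probability at least $1-C/L$. The laws of $\rho_Y$ are therefore tight. The theorems of Prokhorov and Skorokhod give (1), with $\rho$ for the moment only a random probability measure.

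The function
\[
\mu\longmapsto\sup\Big\{\int_X\varphi\dd\mu:\ \varphi\in C_c(X),\ \|\varphi\|_{5/2}\le1\Big\}
\]
is narrowly lower semi-continuous. It equals $\|\mu\|_{5/3}$ on $\cD$ and is infinite elsewhere. Fatou's lemma now gives (2), and shows that $\rho\in\cD$ almost surely.

For $\varphi=\varphi_1\otimes\dots\otimes\varphi_k$ with $\varphi_i\in C_c(X)$, statement (3) follows from Lemma~\ref{lem:factor}, (1) and dominated convergence. Such products span a dense subspace of $C_0(X^k)$, and the limit $\EE\,\rho^{\otimes k}$ is a probability measure. Hence the convergence is narrow.

For $k=1$, the density of $z_1$ is $\EE\,\rho_Y$. These densities and their limit $\EE\,\rho$ are bounded in $L^{5/3}$ by (2), so the convergence extends from $C_c(X)$ to $L^{5/2}(X)$. They are also tight. The case $\varphi\in L^\infty$ follows because $\varphi\one(|x|\le R)\in L^{5/2}$ for every $R$.
\end{proof}

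%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower energy bound}\label{sec:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to pass to the limit in the three terms of \eqref{eq:energy}.

\begin{prop}\label{prop:lower}
Along the subsequence of Proposition~\ref{prop:limit},
\[
\liminf_{N\to\infty}\frac1N\langle\Psi_N,H_N\Psi_N\rangle\ge\EE\,\cE_\beta(\rho).
\]
\end{prop}

\begin{proof}
\emph{Kinetic energy.} Fix $g$. Almost surely, $\frac nN(\rho_N*g^2)(z)\to(\rho*g^2)(z)$ for every $z$, by narrow convergence. For each $\nu\ge0$ we have $\tau_N(t,s)\ge t\nu-p_N(\nu,s)$ and $p_N(\nu,s)\to p_\beta(\nu,s)$. Taking first the limit in $N$ and then the supremum over $\nu$, we obtain
\[
\liminf_{N\to\infty}\tau_N\Big(\frac nN(\rho_N*g^2)(z),s\Big)\ge\tau_\beta\big((\rho*g^2)(z),s\big).
\]
Since $\tau_N\ge0$ and $\hbar\to0$, inequality \eqref{eq:condkin} and Fatou's lemma give $\liminf\EE\,t_Y\ge\EE\,\cK_\beta(\rho*g^2)$. Now let $g^2\to\delta$. Then $\rho*g^2\to\rho$ at every Lebesgue point of $\rho$, and $\tau_\beta(\cdot,s)$ is lower semi-continuous. A second application of Fatou's lemma yields
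\begin{equation}\label{eq:limkin}
\liminf_{N\to\infty}\EE\,t_Y\ge\EE\,\cK_\beta(\rho).
\end{equation}

\emph{External potential.} For $R>0$, the function $\min(V,R)$ belongs to $L^{5/2}+L^\infty$, so Proposition~\ref{prop:limit}(3) applies to it. Moreover $\EE\int V_-\rho<\infty$ by \eqref{eq:holder}. Letting $R\to\infty$, we get by monotone convergence
\begin{equation}\label{eq:limV}
\liminf_{N\to\infty}\EE\,V(x_1)\ge\EE\int_XV\rho .
\end{equation}

\emph{Interaction.} We claim that
\begin{equation}\label{eq:limw}
\lim_{N\to\infty}\EE\,w(x_1-x_2)=\EE\,D_w(\rho).
\end{equation}
For $w\in C_c(\R^3)$, this is Proposition~\ref{prop:limit}(3) with $k=2$. By \eqref{eq:pair}, \eqref{eq:holder} and Proposition~\ref{prop:limit}(2), both $\EE\,w(x_1-x_2)$ and $\EE\,D_w(\rho)$ are bounded in absolute value by $C\|w\|_*$, and both are linear in $w$. The claim follows, since every $w\in L^{5/2}+L^\infty_\eps$ is a limit in the norm $\|\cdot\|_*$ of functions in $C_c(\R^3)$.

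Inserting \eqref{eq:limkin}--\eqref{eq:limw} into \eqref{eq:energy} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:energy} and~\ref{thm:states}]
Lemma~\ref{lem:apriori} gives $E_N\ge-CN$. Together with Proposition~\ref{prop:upper}, this shows that $e_\beta$ is finite. Let $\Psi_N$ be any normalized sequence with $\langle\Psi_N,H_N\Psi_N\rangle=E_N+o(N)$. By Proposition~\ref{prop:upper}, Proposition~\ref{prop:limit} applies to every subsequence of it. Along the further subsequence so obtained, Propositions~\ref{prop:upper} and~\ref{prop:lower} give
\[
e_\beta\ge\limsup_{N\to\infty}\frac{E_N}N\ge\liminf_{N\to\infty}\frac{E_N}N\ge\EE\,\cE_\beta(\rho)\ge e_\beta .
\]
Thus every subsequence of $E_N/N$ has a further subsequence converging to $e_\beta$, which proves Theorem~\ref{thm:energy}.

Equality in the last step forces $\cE_\beta(\rho)=e_\beta$ almost surely. Hence the law $\mathscr P$ of $\rho$ is a Borel probability measure on $\cM_\beta$ (see Remark~\ref{rem:borel}). The left side of \eqref{eq:states} equals
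\[
\frac{N!}{(N-k)!\,N^k}\;\EE\,\varphi(z_1,\dots,z_k),
\]
and the prefactor tends to $1$. Theorem~\ref{thm:states} is therefore Proposition~\ref{prop:limit}(3).
\end{proof}

\end{document}
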